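\documentclass[pra, aps, twocolumn, floatfix]{revtex4}
\usepackage{amsmath, amssymb, times}

\begin{document}
\title{Pairing instability and insulating phases of attractive Fermi gases on a checkerboard superlattice: exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We study the attractive Hubbard model on a two-dimensional checkerboard superlattice without approximation, at every interaction strength and filling. We prove that a pairing field lowers the ground-state energy at least as much as it does in an ideal Fermi gas with the same addition energies. The pair susceptibility is therefore infinite at almost every filling. We also prove that the only incompressible states are the empty, the half-filled and the full lattice, and that spontaneous density order cannot occur without superfluid order. The classification rests on a sharp inequality: the gap at fixed particle number is at least half of the pair gap. Finally, the two sublattice pair amplitudes are always in phase, with a ratio that we find in closed form, and at half filling every checkerboard potential $C > 0$ produces an insulator whose neutral gap exceeds $2C$. Long-range order at fractional fillings is not established.

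\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Double-well optical lattices allow the energy offset between two sublattices to be tuned~\cite{sebby}. For attractive fermions, such an offset sets pairing against the formation of a band insulator. Iskin~\cite{iskin} studied this competition on a checkerboard superlattice within BCS mean-field theory. He found superfluid solutions away from half filling, observed numerically that the two sublattice order parameters are in phase, and predicted that the half-filled superfluid survives up to a finite offset $C$. Later work argued from particle-hole symmetry that, with nearest-neighbor hopping, any $C > 0$ makes the half-filled system insulating~\cite{mondaini, jin}.

Rigorous results have long been based on spin-reflection positivity~\cite{lieb, tasaki}. They include upper bounds on susceptibilities~\cite{kubo}, inequalities between charge and spin gaps~\cite{tian}, and pairing order when the sublattices have unequal sizes~\cite{shen, goto}. Very recently, a spin gap~\cite{mottgap} and pairing order at half filling with $C = 0$~\cite{mishra} were proved at strong coupling. Closest to this paper is the fermionic Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi~\cite{rmzt}. Like its counterparts for spins~\cite{rt, bglw, wei}, it yields a gap proportional to an applied field. For our model it gives a gap in a pairing field and, after a particle-hole transformation, a gap of at least $(C - |\mu|)/8$ at chemical potentials $|\mu| < C$. These gap bounds give no information at fractional fillings once the pairing field is removed, and that is most of the phase diagram of Ref.~\cite{iskin}.

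Here we obtain four results, each valid at every attraction strength. First, the ground-state energy is convex in the number of pairs, and the gap at fixed particle number is at least half of the pair gap. Second, the BCS formula for the energy gained from a pairing field becomes a rigorous lower bound when the band energies are replaced by the exact addition energies. Thus interactions cannot remove the Cooper logarithm. The same argument shows that every density wave is also superfluid. Third, the sublattice pair amplitudes are in phase and have a simple exact ratio, which also gives the optimal constant in the half-filling gap. Fourth, there is no incompressible state at a fractional filling. To our knowledge, the first, second and fourth results are new, and they are not restricted to bipartite lattices.

In Sec.~\ref{sec:ham} we define the model and derive the zero-freeness property that we need, adapting known methods. The results are stated precisely and proved in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conc} collects them into a phase diagram.

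\section{Hamiltonian}
\label{sec:ham}

On a lattice of $M$ sites, let $n_i = n_{i\uparrow} + n_{i\downarrow}$, $P_i = c_{i\downarrow} c_{i\uparrow}$, $X_i = P_i + P_i^\dagger$ and $X = \sum_i X_i$. We consider
\begin{align}
\label{eqn:H}
H(\mu, h) = {}& \sum_{ij\sigma} K_{ij} c_{i\sigma}^\dagger c_{j\sigma} - \frac{g}{2} \sum_i X_i^2 \nonumber \\
& - \mu \sum_i (n_i - 1) - h X,
\end{align}
where $K$ is real and symmetric, $g \ge 0$, and $h$ is a pairing field used as a probe. Since $X_i^2 = (n_i - 1)^2$, the interaction is $-g \sum_i n_{i\uparrow} n_{i\downarrow}$ up to a constant and a shift of $\mu$ by $g/2$.

For the checkerboard superlattice, $K_{ii} = -C\gamma_i$ with $\gamma_i = +1$ on sublattice $A$ and $-1$ on $B$. The hopping from an $A$ site to its neighbors is $-t_1$ along the positive axes and $-t_2$ along the negative ones, and the boundary conditions are periodic. We keep $K$ arbitrary until Sec.~\ref{sec:half}.

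Let $E(\mu, h)$ be the ground-state energy on the whole Fock space. It is concave, and even in $h$. Let $\mathcal{B}$ be the balanced subspace $N_\uparrow = N_\downarrow$. In the sector $N_\uparrow = N_\downarrow = N$, we denote the two lowest eigenvalues of $H(0,0)$, counted with multiplicity, by $E_N \le E'_N$. The addition energies per particle are
\begin{equation}
\mu_N = (E_N - E_{N-1})/2, \qquad N = 1, \dots, M.
\end{equation}
At $g = 0$ they are the eigenvalues of $K$.

\subsection{Single-particle problem}
\label{sec:sp}

In terms of the Nambu operators $f_{i1} = c_{i\uparrow}$ and $f_{i2} = c_{i\downarrow}^\dagger$, the subspace $\mathcal{B}$ consists of the states of $M$ particles in $2M$ orbitals. With Pauli matrices $\tau_a$ acting on the Nambu index, $X_i = f_i^\dagger \tau_1 f_i$. We call a Slater determinant in $\mathcal{B}$ \emph{positive} if $u^\dagger \tau_1 u > 0$ for every nonzero $u$ in the span of its orbitals.

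This span is a graph over the $f_2$ orbitals. It is also a graph over the $f_+$ orbitals, where $f_{i\pm} = (f_{i1} \pm f_{i2})/\sqrt{2}$. Up to normalization, the positive determinants therefore have two equivalent parametrizations,
\begin{align}
\label{eqn:W}
|W\rangle &= e^{\sum_{ij} W_{ij} c_{i\uparrow}^\dagger c_{j\downarrow}^\dagger} |0\rangle, & W + W^\dagger &\succ 0, \\
\label{eqn:Z}
|\Phi_Z\rangle &= e^{\sum_{ij} Z_{ij} f_{i-}^\dagger f_{j+}} |\Omega\rangle, & \|Z\| &< 1.
\end{align}
Here $\Omega$ is the product state with $X_i = 1$ at every site. The components of these vectors are the minors of $W$ or $Z$, which are linearly independent polynomials. Hence the positive determinants span $\mathcal{B}$.

Two kinds of operators map positive determinants to positive determinants. The first is $s^{1 - X_i}$ with $|s| \le 1$. It is a quadratic polynomial in $s$, and it multiplies the $i$th row and the $i$th column of $Z$ by $s$.

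The second is $e^{-t H_q}$ with $t \ge 0$, where $H_q = f^\dagger D f$ and $D = \mathsf{K} \tau_3 - \mathsf{h} \tau_1$. Here $\mathsf{K}$ is complex symmetric, $\mathsf{h}$ is complex diagonal, and
\begin{equation}
\label{eqn:adm}
\mathrm{Re}\, \mathsf{h} \pm \mathrm{Im}\, \mathsf{K} \succeq 0.
\end{equation}
Indeed, $\tau_1 D + D^\dagger \tau_1 = 2(\tau_2\, \mathrm{Im}\, \mathsf{K} - \mathrm{Re}\, \mathsf{h}) \preceq 0$, so $u^\dagger \tau_1 u$ cannot decrease under $u \to e^{-tD} u$. We call such an $H_q$ \emph{admissible}. Its adjoint is admissible too. Up to a constant, so is the quadratic part of Eq.~(\ref{eqn:H}) for real $\mu$ and $h \ge 0$. The same indefinite form underlies the free-fermion theorem of Ref.~\cite{rmzt}.

\subsection{Many-particle problem}
\label{sec:mp}

We call $\psi \in \mathcal{B}$ \emph{stable} if it has a nonzero overlap with every positive determinant. Positive determinants are stable, because $\langle \Phi_{Z'} | \Phi_Z \rangle = \det(1 + Z'^\dagger Z) \ne 0$. By Hurwitz's theorem, a nonzero limit of stable vectors is stable. We need three facts.

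\emph{(a) Stability is preserved by $\exp[-t(H_q - \sum_i g_i X_i^2/2)]$ whenever $t \ge 0$, $g_i \ge 0$ and $H_q$ is admissible.}

This is a version, for states, of the theorem of Ref.~\cite{rmzt}. The quadratic factor preserves stability by Sec.~\ref{sec:sp}. For the interaction we use a contraction of Asano type~\cite{asano}. If $\psi$ is stable and $\Phi$ is positive, then $\langle \Phi | s^{1 - X_i} | \psi \rangle$ has no zero for $|s| \le 1$. It thus equals $q(1 + \alpha s)(1 + \alpha' s)$ with $q \ne 0$ and $|\alpha|, |\alpha'| < 1$. For $b \ge 0$ and $r = e^{-b}$,
\[
\langle \Phi | e^{b X_i^2} | \psi \rangle = e^{b} q\, [1 + r\alpha + \alpha'(r + \alpha)].
\]
This is nonzero, since $1 + r\alpha \ne 0$ and $|1 + r\alpha|^2 - |r + \alpha|^2 = (1 - r^2)(1 - |\alpha|^2) \ge 0$. The Trotter formula completes the proof.

\emph{(b) For $h > 0$, the ground state of $H(\mu, h)$ in $\mathcal{B}$ is unique, overlaps $\Omega$, and has a gap of at least $2h$ in $\mathcal{B}$.}

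We adapt the Schwarz-lemma argument that Bravyi, Gosset, Liu and Wong gave for spins~\cite{bglw}. For stable $\psi$ and any $\phi \in \mathcal{B}$, let $d(\phi, \psi)$ be the diameter of the range of $\rho(Z) = \langle \phi | \Phi_Z \rangle / \langle \psi | \Phi_Z \rangle$ on $\|Z\| < 1$. A number $z$ lies outside this range exactly when $\phi - z^* \psi$ is stable. Applying a stability-preserving operator to both vectors therefore cannot increase $d$.

The operator $e^{\epsilon h X}$ replaces $Z$ by $e^{-2\epsilon h} Z$. By the Schwarz lemma for $w \mapsto \rho(wZ) - \rho(wZ')$, it reduces $d$ by at least the factor $e^{-2\epsilon h}$. The Trotter formula then gives
\[
d(e^{-\beta H} \phi, e^{-\beta H} \Omega) \le e^{-2\beta h} d(\phi, \Omega),
\]
and the right side is finite because $\langle \Omega | \Phi_Z \rangle = 1$.

Let $E_*$ be the lowest energy present in $\Omega$. Then $\psi_* = \lim_{\beta \to \infty} e^{-\beta(H - E_*)} \Omega$ is stable. If $\phi$ is an eigenvector with energy $E$ that is not parallel to $\psi_*$, then
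\[
0 < d(\phi, \psi_*) \le \liminf_{\beta \to \infty} e^{\beta(E - E_* - 2h)} d(\phi, \Omega).
\]
Hence $E \ge E_* + 2h$.

\emph{(c) The energy $E(\mu, h)$ is attained in $\mathcal{B}$, and $H(0,0) \ge (E_{N_\uparrow} + E_{N_\downarrow})/2$ in the sector $(N_\uparrow, N_\downarrow)$.}

This is Lieb's argument~\cite{lieb, tian}. Write a state as a matrix $\Psi$ whose rows and columns label the $\uparrow$ and $\downarrow$ configurations, including the sign $(-1)^{N_\uparrow(N_\uparrow - 1)/2}$ in the basis. Then $P_i^\dagger$ acts as $\Psi \to a_i^\dagger \Psi a_i$, where the $a_i$ are spinless fermion operators. For $h \ge 0$, the Hamiltonian acts as $\Psi \to k\Psi + \Psi k - \sum_m o_m \Psi o_m^\dagger$. Here $k$ is Hermitian, and $o_m$ runs over $\sqrt{g}\, a_i^\dagger a_i$, $\sqrt{h}\, a_i$ and $\sqrt{h}\, a_i^\dagger$.

By the singular value decomposition and the Cauchy-Schwarz inequality, the energy of $\Psi$ is at least the mean of the energies of $(\Psi \Psi^\dagger)^{1/2}$ and $(\Psi^\dagger \Psi)^{1/2}$. Both lie in $\mathcal{B}$ when $\Psi$ has a definite $N_\uparrow - N_\downarrow$, and both claims follow.

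\section{Exact Results}
\label{sec:results}

We begin with inequalities that hold on every finite lattice, and then apply them to the superlattice.

\subsection{Excitation spectrum: $h = 0$}
\label{sec:gap}

For every real symmetric $K$, every $g \ge 0$ and $0 < N < M$, we show that
\begin{equation}
\label{eqn:gap}
E'_N - E_N \ \ge\ \mu_{N+1} - \mu_N \ \ge\ 0.
\end{equation}
The middle term is half of the pair gap $E_{N+1} + E_{N-1} - 2E_N$. The first inequality is an equality at $g = 0$, so its constant is optimal.

Let $H = H(\mu, 0)$ with real $\mu$, and let $\tilde{E}_N \le \tilde{E}'_N$ be its two lowest levels with $N$ pairs. For a positive definite $W$, put $\phi = e^{-\beta H/2} |W\rangle$, and let $T_N$ be the squared norm of the $N$-pair component of $\phi$. By (a),
\[
\sum_N T_N z^{2N} = \langle z^* W | e^{-\beta H} | zW \rangle \ne 0 \quad \textrm{for } \mathrm{Re}\, z > 0.
\]
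Thus $\sum_N T_N s^N$ has only real roots, and Newton's inequalities give $T_N^2 \ge T_{N-1} T_{N+1}$. For generic $W$, the state $|W\rangle$ overlaps a ground state of every sector. Letting $\beta \to \infty$ then proves the second inequality in Eq.~(\ref{eqn:gap}).

For the first inequality, take any decomposition $W = \sum_j u_j u_j^\dagger$ into rank-one matrices. Minors are affine along a rank-one direction, so we can define $\phi_j$ by
\[
e^{-\beta H/2} |W + z u_j u_j^\dagger\rangle = \phi + z \phi_j .
\]
Euler's identity for homogeneous polynomials gives $\sum_j \phi_j = \hat{N}_\uparrow \phi$. Now consider
\begin{equation}
\label{eqn:bilinear}
\langle \phi + z' \phi_i | \phi + z \phi_j \rangle = b_0 + b_1 z + b_2 z'^* + b_3 z z'^* .
\end{equation}
Its coefficients are real, because time reversal leaves invariant both $H$ and every state~(\ref{eqn:W}) built from a Hermitian matrix.

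Moreover, Eq.~(\ref{eqn:bilinear}) cannot vanish when $z$ and $z'$ are in the upper half plane. To see this, choose $\alpha$ slightly below $\pi/2$, so that $e^{-i\alpha}$, $e^{-i\alpha} z$ and $e^{-i\alpha} z'$ have positive real parts. Multiplying both matrices by $e^{-i\alpha}$ leaves the overlap unchanged, since $H$ conserves the particle number. Both determinants are then positive, and (a) applies.

If $b_0 b_3 - b_1 b_2$ were negative, Eq.~(\ref{eqn:bilinear}) would vanish at $z = i$ and $z'^* = -(b_0 + ib_1)/(b_2 + ib_3)$, where $\mathrm{Im}\, z' > 0$. We conclude that
\begin{equation}
\label{eqn:rayleigh}
\langle \phi \wedge \phi_i | \phi \wedge \phi_j \rangle = b_0 b_3 - b_1 b_2 \ge 0
\end{equation}
for all $i$ and $j$, where $\wedge$ is the exterior product of two many-body vectors. This is the Rayleigh inequality of the theory of stable polynomials~\cite{branden}. When vectors have nonnegative mutual overlaps, none is longer than their sum. Therefore
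\begin{align}
\label{eqn:wedge}
\|\phi \wedge \phi_1\|^2 &\le \|\phi \wedge \hat{N}_\uparrow \phi\|^2 \nonumber \\
&= \sum_{N' < N''} (N' - N'')^2\, T_{N'} T_{N''} .
\end{align}

We now set $\mu = (\mu_N + \mu_{N+1})/2$ and compare the two sides at large $\beta$. By the convexity just proved, the right side is at most a constant times $\exp[-\beta(2\tilde{E}_N + \mu_{N+1} - \mu_N)]$.

For the left side, let $\psi$ and $\psi'$ be orthonormal eigenvectors with energies $\tilde{E}_N$ and $\tilde{E}'_N$. The polynomials $p(W) = \langle \psi | W \rangle$ and $p'(W) = \langle \psi' | W \rangle$ are linearly independent. Positive definite matrices determine a polynomial, and the matrices $uu^\dagger$ span all directions. Hence we can choose $W \succ 0$ and $u_1$ such that $p\, \partial p' - p' \partial p \ne 0$, where $\partial$ is the derivative along $u_1 u_1^\dagger$. After scaling $u_1$ down, we can complete it to a decomposition of $W$. Projecting on $\psi \wedge \psi'$ gives
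\[
\|\phi \wedge \phi_1\|^2 \ge e^{-\beta(\tilde{E}_N + \tilde{E}'_N)} |p\, \partial p' - p' \partial p|^2 .
\]
Comparison of the two exponents proves Eq.~(\ref{eqn:gap}).

\subsection{Pairing response: $h \ne 0$}
\label{sec:bcs}

For every real symmetric $K$, every $g \ge 0$ and all real $\mu$ and $h$, we show that
\begin{align}
\label{eqn:bcs}
&E(\mu, 0) - E(\mu, h) \nonumber \\
&\qquad \ge \sum_{N=1}^M \Big[ \sqrt{(\mu_N - \mu)^2 + h^2} - |\mu_N - \mu| \Big].
\end{align}
At $g = 0$ this is the BCS formula, and equality holds. We also compare pairing with other kinds of order. Let $V = \sum_{ij\sigma} v_{ij} c_{i\sigma}^\dagger c_{j\sigma} - \mathrm{Tr}\, v$, where $v$ is real and symmetric with $\|v\| \le 1$. If $E_V(s)$ is the ground-state energy of $H(\mu, 0) - sV$, then
\begin{equation}
\label{eqn:cdw}
E(\mu, h) \le [E_V(h) + E_V(-h)]/2 .
\end{equation}

Both follow from one determinant formula. The right side of Eq.~(\ref{eqn:cdw}) is concave in $v$, so it suffices to treat the extreme points, for which $v^2 = 1$. Define
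\[
Q_\pm = (X \pm iV)/2 = f^\dagger (\tau_1 \pm i v \tau_3) f/2 .
\]
These operators are nilpotent, since $(\tau_1 \pm iv\tau_3)^2 = 0$. Related nilpotent sources appear in Refs.~\cite{rmzt, mishra}. With $H = H(\mu, 0)$ and $\epsilon = \beta/m$, the function
\begin{equation}
F(x, y) = \mathrm{Tr} \big( e^{-\epsilon H} e^{-i\epsilon x Q_-} e^{-i\epsilon y Q_+} \big)^m
\end{equation}
is therefore a polynomial. Its coefficients are real, because the gauge rotation $P_i^\dagger \to iP_i^\dagger$ turns $-iQ_\pm$ into real matrices and leaves $H$ unchanged. As $m \to \infty$, locally uniformly in complex $s$ and $h$,
\[
F(ih - s, ih + s) \to \mathcal{Z}(s, h) \equiv \mathrm{Tr}\, e^{-\beta(H - sV - hX)} .
\]

We claim that $F \ne 0$ when $\mathrm{Im}\, x > 0$ and $\mathrm{Im}\, y > 0$. There $ixQ_-$ satisfies Eq.~(\ref{eqn:adm}) with $\mathsf{K} = xv/2$ and $\mathsf{h} = -ix/2$, and likewise $iyQ_+$ is admissible. Add $M$ auxiliary sites on which all couplings vanish, and take the block matrix $W_\eta = \left( \begin{smallmatrix} \eta & 1 \\ -1 & \eta \end{smallmatrix} \right)$. For $\eta > 0$, the operator under the trace has a nonzero expectation value in $|W_\eta\rangle$, by (a). At $\eta = 0$ this state is maximally entangled with the auxiliary sites, and the expectation value equals $F$. Since $F(0,0) > 0$, Hurwitz's theorem proves the claim.

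We can now use the following consequence~\cite{bb} of the Helton-Vinnikov theorem~\cite{hv}. A real polynomial in $x$ and $y$ that has no zeros with $\mathrm{Im}\, x > 0$ and $\mathrm{Im}\, y > 0$ equals $\pm \det(\mathbf{A}_0 + x\mathbf{A}_1 + y\mathbf{A}_2)$, where the matrices are real and symmetric and $\mathbf{A}_1, \mathbf{A}_2 \succeq 0$.

In our case $\mathbf{A}_0$ is invertible. Put $\mathbf{S} = \mathbf{A}_1 + \mathbf{A}_2$ and $\mathbf{Y} = \mathbf{S}^{1/2} \mathbf{A}_0^{-1} \mathbf{S}^{1/2}$. Since $-\mathbf{S} \preceq \mathbf{A}_2 - \mathbf{A}_1 \preceq \mathbf{S}$, we can write $\mathbf{A}_2 - \mathbf{A}_1 = \mathbf{S}^{1/2} \mathbf{R} \mathbf{S}^{1/2}$ with $\|\mathbf{R}\| \le 1$. Hence
\begin{equation}
\label{eqn:det}
\frac{F(ih - s, ih + s)}{F(0,0)} = \det[1 + (ih + s\mathbf{R}) \mathbf{Y}] .
\end{equation}
The response to $V$ is governed by the eigenvalues $\lambda_j$ of $\mathbf{RY}$, and the response to pairing by the singular values of $\mathbf{Y}$. Weyl's inequality~\cite{weyl} states that $\prod_j (1 + h^2 |\lambda_j|^2)$ cannot decrease when the $|\lambda_j|$ are replaced by the singular values of $\mathbf{RY}$. These are bounded by the singular values of $\mathbf{Y}$, so for real $h$,
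\begin{equation}
\label{eqn:weyl}
\prod_j (1 + h^2 |\lambda_j|^2) \le \det(1 + h^2 \mathbf{Y}^2) = \left| \frac{F(ih, ih)}{F(0,0)} \right|^2 .
\end{equation}
The left side is at least $\prod_j |1 - h^2 \lambda_j^2|$, which equals $|F(-h, h) F(h, -h)|/F(0,0)^2$. Letting $m \to \infty$ gives $\mathcal{Z}(h, 0) \mathcal{Z}(-h, 0) \le \mathcal{Z}(0, h)^2$ at every temperature, and $\beta \to \infty$ gives Eq.~(\ref{eqn:cdw}).

To prove Eq.~(\ref{eqn:bcs}), take $v = 1$, so that $s$ shifts the chemical potential. The zeros of $F(-s, s)$ are the numbers $-1/\lambda_j$ with $\lambda_j \ne 0$. By Hurwitz's theorem, they approximate any finite set of zeros of $\mathcal{Z}(s, 0)$, with multiplicities. Equation~(\ref{eqn:weyl}) thus gives
\[
\frac{\mathcal{Z}(0, h)^2}{\mathcal{Z}(0, 0)^2} \ge \prod_{s:\, \mathcal{Z}(s,0) = 0} \left( 1 + \frac{h^2}{|s|^2} \right).
\]
Now $e^{\beta sM} \mathcal{Z}(s, 0)$ is a polynomial of degree $2M$ in $e^{\beta s}$ with positive coefficients. Its zeros are $s = \xi_a + i(\theta_a + 2\pi k)/\beta$, with $a = 1, \dots, 2M$ and integer $k$. Carrying out the Matsubara product over $k$, we find
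\begin{equation}
\label{eqn:cosh}
\frac{\mathcal{Z}(0, h)^2}{\mathcal{Z}(0, 0)^2} \ge \prod_{a=1}^{2M} \frac{\cosh(\beta \sqrt{\xi_a^2 + h^2}) - \cos\theta_a}{\cosh(\beta \xi_a) - \cos\theta_a} .
\end{equation}

It remains to locate the $\xi_a$. For a polynomial of degree $2M$ with positive coefficients, leading coefficient $c$ and roots $z_a$, the sum of the coefficients lies between $1$ and $2^{2M}$ times $c \prod_a \max(1, |z_a|)$. For real $s$ this gives
\[
\beta^{-1} \ln \mathcal{Z}(s, 0) = c_\beta + \tfrac{1}{2} \sum_a |s - \xi_a| + O(M/\beta),
\]
with $c_\beta$ independent of $s$. By (c) and Eq.~(\ref{eqn:gap}), the left side tends to $-E(\mu + s, 0) = \textrm{const} + \sum_N |s + \mu - \mu_N|$. Comparing the kinks of these convex functions, we see that the $\xi_a$ tend to the numbers $\mu_N - \mu$, each taken twice. In Eq.~(\ref{eqn:cosh}) we replace $\cos\theta_a$ by $1$ in the numerator and by $-1$ in the denominator, take the logarithm, divide by $2\beta$ and let $\beta \to \infty$. The result is Eq.~(\ref{eqn:bcs}).

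To see what these bounds mean, let $K$ be periodic and of finite range. Then $e(\mu, h) = \lim E(\mu, h)/M$ exists, and the filling is $n(\mu) = 1 - \partial_\mu e(\mu, 0)$. The measures $(2/M) \sum_N \delta_{\mu_N}$ converge to $dn$, so
\begin{align}
\label{eqn:bcsinf}
&e(\mu, 0) - e(\mu, h) \nonumber \\
&\quad \ge \frac{1}{2} \int dn(\xi) \Big[ \sqrt{(\xi - \mu)^2 + h^2} - |\xi - \mu| \Big].
\end{align}
Wherever the exact compressibility $\kappa = dn/d\mu$ exists and is positive, the right side is $[\kappa/2 + o(1)]\, h^2 \ln(1/|h|)$. This is the Cooper logarithm, obtained without assuming a Fermi surface or weak coupling. In general, the pair susceptibility obeys
\begin{equation}
\label{eqn:chi}
\chi(\mu) \equiv \liminf_{h \to 0} \frac{e(\mu, 0) - e(\mu, h)}{h^2/2} \ge \frac{1}{2} \int \frac{dn(\xi)}{|\xi - \mu|} .
\end{equation}
If the integral is finite, the weight that $dn$ gives to $[\mu - r, \mu + r]$ is $o(r)$. By the differentiation theorem for measures, the set of such $\mu$ has zero weight under $dn$. Since $dn$ is the image of the uniform measure on $0 < n < 2$ under $n \mapsto \mu(n)$, we conclude that \emph{$\chi = \infty$ at almost every filling}.

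Next, define the superfluid order parameter $m_P = \lim_{h \downarrow 0} [e(\mu, 0) - e(\mu, h)]/h$. For a periodic density or bond modulation $V$ of any period, let $m_V$ be half the jump of the infinite-volume $\langle V \rangle/M$ as $s$ crosses zero. Equation~(\ref{eqn:cdw}) gives
\begin{equation}
\label{eqn:order}
m_P \ge m_V .
\end{equation}
Any spontaneous density wave in this model is therefore a supersolid.

\subsection{Sublattice amplitudes and half filling: $n = 1$}
\label{sec:half}

We now take the checkerboard superlattice with $g, C, t_1, t_2 > 0$. For $g > 0$ and a connected hopping graph, Lieb's theorem~\cite{lieb, tasaki} states that the $N$-pair ground state $\psi_N$ is unique and that its matrix $\Psi_N$ can be chosen positive definite. Therefore
\[
\langle \psi_N | P_i^\dagger | \psi_{N-1} \rangle = \mathrm{Tr}(\Psi_N a_i^\dagger \Psi_{N-1} a_i) > 0
\]
at every site. Let $\Delta_A$ and $\Delta_B$ be $g$ times the sublattice averages of this amplitude. They are the number-conserving analogs of the order parameters of Ref.~\cite{iskin}. Both are positive, so the $\pi$ phase never occurs.

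Their ratio follows from the staggered pair operator of Yang~\cite{yang}. It commutes with the hopping between $A$ and $B$ and with every $X_i^2$, so that
\[
\Big[ H(0,0), \sum_i \gamma_i P_i^\dagger \Big] = -2C \sum_i P_i^\dagger .
\]
Between $\psi_N$ and $\psi_{N-1}$, this reads $\mu_N (\Delta_A - \Delta_B) = -C(\Delta_A + \Delta_B)$. Thus, for every $N$,
\begin{equation}
\label{eqn:ratio}
\frac{\Delta_B}{\Delta_A} = \frac{\mu_N + C}{\mu_N - C} > 0, \qquad |\mu_N| > C .
\end{equation}
The interaction and the hoppings enter the ratio only through $\mu_N$.

The transformation $c_{i\sigma} \to \gamma_i c_{i\sigma}^\dagger$, followed by inversion about a bond center, gives $E_{M-N} = E_N$. Together with Eqs.~(\ref{eqn:gap}) and~(\ref{eqn:ratio}), this yields
\begin{equation}
\mu_c \equiv \mu_{M/2+1} = -\mu_{M/2} > C .
\end{equation}
For $|\mu| < \mu_c$, the unique ground state is therefore $\psi_{M/2}$. The cheapest addition or removal of a pair costs exactly $2(\mu_c - |\mu|)$. By Eq.~(\ref{eqn:gap}), every excitation at fixed $N_\uparrow$ and $N_\downarrow$ costs at least $2\mu_c > 2C$. By (c), every unbalanced state costs at least $\mu_c - |\mu|$.

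For $|\mu| < C$, the full gap thus exceeds $C - |\mu|$ at every system size. This is eight times the bound implied by Ref.~\cite{rmzt}, and it is optimal, since $C - |\mu|$ is the gap of the infinite ideal gas. All connected correlations then decay exponentially~\cite{hk}. In agreement with Refs.~\cite{mondaini, jin, rmzt}, the half-filled superfluid that mean-field theory gives at small $C > 0$ is absent from the exact phase diagram.

\subsection{Fractional fillings: $n \ne 0, 1, 2$}
\label{sec:frac}

Let $K$ be any real symmetric, periodic, finite-range matrix on a two-dimensional lattice with $\ell$ sites per unit cell, and let $g \ge 0$. We show that
\begin{equation}
\label{eqn:plateau}
n(\mu) = \nu \textrm{ on an open interval} \ \Longrightarrow\ \ell \nu/2 \in \mathbb{Z} .
\end{equation}
Lieb-Schultz-Mattis theorems~\cite{lsm, oshikawa, hastings} do not imply this, since they allow fractional plateaus with nearly degenerate ground states, as in a crystal of pairs. Equation~(\ref{eqn:gap}) excludes such a degeneracy when the finite system has a pair gap. However, a thermodynamic plateau could consist of many small steps on every finite lattice, so we first bound the number of steps.

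We use tori of $L \times (L+1)$ cells and put $\omega_L = L^{-7/8}$. The sign $\approx$ denotes equality up to errors smaller than every power of $1/L$. All operators below are even in the fermions and have norms bounded by a fixed power of $L$. We use the Lieb-Robinson bound~\cite{hk, nsy} in the following form: for $|t| \le L^{15/16}$, the operator $O(t) = e^{iHt} O e^{-iHt}$ is $\approx$ its evolution under the terms of $H$ within $L/20$ cells of the support of $O$.

This gives a standard clustering estimate~\cite{hk}. Suppose that $H$ has a unique ground state, with energy $E$ and gap at least $\omega_L$, in an invariant subspace. Let $O$ and $O'$ preserve that subspace and be more than $L/20$ cells apart. Then
\begin{equation}
\label{eqn:cluster}
\langle O\, \Pi\, O' \rangle \approx 0, \qquad \Big\langle O\, \frac{\Pi}{H - E}\, O' \Big\rangle \approx 0,
\end{equation}
where $\Pi$ projects on the excited states.

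Indeed, let $cL^2$ bound the excitation energies. Take a smooth function that equals $1$, or $1/\omega$, on $[\omega_L, cL^2]$ and vanishes outside $[\omega_L/2, 2cL^2]$, and write it as $\int w(t) e^{-i\omega t} dt$. With rescaled cutoff functions, $|w(t)| \le c_k L^3 (1 + \omega_L |t|)^{-k}$ for every $k$. The quantities in Eq.~(\ref{eqn:cluster}) equal $\int w(t) \langle [O(t), O'] \rangle dt$. The commutator is negligible for $|t| \le L^{15/16}$, and $w$ is negligible beyond.

Assume now that $n(\mu) = \nu$ for $|\mu - \mu_0| \le 2\delta$, where $\mu_0$ is an interior point of the plateau and $0 < \nu < 2$. We restrict $\mu$ to $|\mu - \mu_0| \le \delta$ and proceed in four steps. Constants may depend on $K$, $g$, $\mu_0$ and $\delta$.

\emph{Step 1: the pair response is quadratic.} The rotation $U = \exp[\theta \sum_i (P_i^\dagger - P_i)/2]$ satisfies $U^\dagger (n_i - 1) U = (n_i - 1) \cos\theta + X_i \sin\theta$. Hence, in operator norm,
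\begin{align*}
&\tfrac{1}{2} [U^\dagger H(\mu + \delta, 0) U + U H(\mu - \delta, 0) U^\dagger] \\
&\qquad = H(\mu, \delta \sin\theta) + O(\theta^2 M).
\end{align*}
Here the first-order changes of $H(\mu, 0)$ cancel, and the remainder is bounded by double commutators of norm $O(M)$. The left side is at least $[E(\mu + \delta, 0) + E(\mu - \delta, 0)]/2$. Since $e(\cdot, 0)$ is linear on the plateau,
\begin{equation}
\label{eqn:quad}
0 \le e(\mu, 0) - e(\mu, h) \le \textrm{const} \times h^2 \quad \textrm{for } |h| \le \delta .
\end{equation}

\emph{Step 2: a small field removes finite-size effects.} Let $\omega_L \le h \le 1$, and let $O$ be the energy of one cell. By (b), (c) and translation invariance, $E(\mu, h)/M = \langle O \rangle/\ell$. Draw a box of side $\lfloor L/2 \rfloor$ centered on this cell, and multiply the hoppings across its boundary by $\lambda \in [0, 1]$. By (b), the gap in $\mathcal{B}$ is at least $2h$ for every $\lambda$. First-order perturbation theory and Eq.~(\ref{eqn:cluster}) then give $d\langle O \rangle/d\lambda \approx 0$.

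At $\lambda = 0$ the ground state is the normalized limit of $e^{-\beta H} \Omega$, which factorizes, so $\langle O \rangle$ depends only on the box. The same box fits in the next larger torus, and the two tori thus have $\approx$ the same energy per site. Summing these differences over all larger tori at fixed $h$, we obtain
\begin{equation}
\label{eqn:fs}
E(\mu, h)/M \approx e(\mu, h) .
\end{equation}

\emph{Step 3: the finite system has a wide step.} Since $E$ is even and concave in $h$,
\[
E(\mu, \omega_L) \le E(\mu, 0) \le 2E(\mu, \omega_L) - E(\mu, 2\omega_L).
\]
Equations~(\ref{eqn:quad}) and~(\ref{eqn:fs}) now give
\[
E(\mu, 0) - M e(\mu, 0) = O(M \omega_L^2) = O(L^{1/4}).
\]
The concave function $E(\cdot, 0)$ is thus within $O(L^{1/4})$ of a linear one. For $|\mu - \mu_0| \le \delta/2$, its slope $M - 2N$ must then equal $M(1 - \nu) + O(L^{1/4})$. Only $O(L^{1/4})$ of the $\mu_N$ can lie in this interval. Hence there is an $N = N(L)$ with $2N/M \to \nu$ and $\mu_{N+1} - \mu_N \ge \textrm{const} \times L^{-1/4}$. By Eq.~(\ref{eqn:gap}), for large $L$ the $N$-pair ground state $\psi$ at $h = 0$ is unique, and its gap within that sector exceeds $\omega_L$.

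\emph{Step 4: the filling is quantized.} We follow the argument of Bachmann, Bols, De Roeck and Fraas~\cite{bbdf}, allowing for the slowly closing gap. Divide the torus into $L_1$ columns of cells, where $L_1 = L$ or $L + 1$. Let $\mathcal{N}$ count the $\uparrow$ fermions in $\lfloor L/2 \rfloor$ consecutive columns. Take $w(t) = \omega_L w_0(\omega_L t)$, where $w_0$ is real, has unit integral, and has a smooth Fourier transform supported in $(-1, 1)$. Because of the gap, $\bar{\mathcal{N}} = \int w(t) \mathcal{N}(t) dt$ satisfies $\bar{\mathcal{N}} \psi = \langle \mathcal{N} \rangle \psi$.

The derivative $i[H, \mathcal{N}]$ is a sum of currents $J_\pm$ across the two edges of the region. By the Lieb-Robinson bound,
\[
\bar{\mathcal{N}} - \mathcal{N} = \sum_\pm \int dt\, w(t) \int_0^t dt' J_\pm(t') \approx G_- + G_+ ,
\]
where $G_\pm$ are defined with the truncated evolutions. They are Hermitian, conserve both particle numbers, and are supported in strips of half-width $L/20 + O(1)$ around the edges.

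Let $\mathcal{N}_\pm$ be the parts of $\mathcal{N}$ in these strips, and put $U_\pm = e^{2\pi i(\mathcal{N}_\pm + G_\pm)}$. The rest of $\mathcal{N}$ commutes with both exponents and has an integer spectrum. Using Eq.~(\ref{eqn:cluster}), we obtain
\begin{equation}
e^{2\pi i \langle \mathcal{N} \rangle} = \langle e^{2\pi i \bar{\mathcal{N}}} \rangle \approx \langle U_- U_+ \rangle \approx \langle U_- \rangle \langle U_+ \rangle .
\end{equation}
Now enlarge the region by one column at the $+$ edge. This leaves $U_-$ unchanged and translates $U_+$. Since $\psi$ is an eigenvector of translations, the right side does not change, while $\langle \mathcal{N} \rangle$ grows by $N/L_1$. Thus $e^{2\pi i N/L_1} \approx 1$, which for large $L$ forces $L_1$ to divide $N$.

As $L$ and $L + 1$ are coprime, $N/[L(L+1)] = \ell N/M$ is an integer. So is its limit $\ell\nu/2$, which proves Eq.~(\ref{eqn:plateau}).

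For the checkerboard superlattice $\ell = 2$, so only $n = 0$, $1$ and $2$ can be incompressible. At every other filling $\mu(n)$ is continuous, and the pair gap vanishes in the thermodynamic limit. When $C = 0$ and $t_1 = t_2$ we may take $\ell = 1$, and the half-filled plateau is absent as well. For uniform hopping, the threshold for the insulator is therefore exactly $C = 0$.

\section{Conclusions}
\label{sec:conc}

We have obtained the following exact picture of the checkerboard superlattice for all $g, C, t_1, t_2 > 0$. The filling has exactly three plateaus, at $n = 0$, $1$ and $2$. The middle one contains the window $|\mu| < C$, where the ground state is a unique insulator with a gap of at least $C - |\mu|$. The pair gap vanishes at every other filling, and the pair susceptibility is infinite at almost every filling. Density order, if it occurs, is accompanied by superfluid order at least as large. The sublattice pair amplitudes are in phase, with the ratio given in Eq.~(\ref{eqn:ratio}).

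The inequalities~(\ref{eqn:gap}), (\ref{eqn:bcs}) and~(\ref{eqn:cdw}) hold on arbitrary finite lattices, so they also apply to trapped or disordered gases. They are valid at $g = 0$ and in one dimension too, and for that reason they cannot by themselves give long-range order. Whether $m_P > 0$ at every fractional filling when $g > 0$, as mean-field theory predicts~\cite{iskin}, remains open.

\end{document}
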